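\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\Br}{Br}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\HH}{\mathcal H}
\newcommand{\w}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Where finding bases of free abelian groups is difficult}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that if $\kappa$ is regular and uncountable, and $H(\kappa)$ is in $\kappa$-computable bijection with $\kappa$, then some $\kappa$-computable free abelian group has no first-order definable basis. Earlier results assumed $V=L$. Under $V=L$ we determine all the cardinals, regular or singular, which carry such a group; the least singular one is $\aleph_{\w_{\w+1}}$. We also solve the corresponding problems for $\Delta^1_1$ bases.
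\end{abstract}

\maketitle

\section{Introduction}

Suppose that a free abelian group is given to us by a definition. Can we then define a basis? For countable groups we can. Greenberg, Turetsky and Westrick~\cite{GTW} showed that for uncountable groups we often cannot, even if the group is computable. Their theorem has two limitations: it assumes $V=L$, and it covers only some cardinals. In this paper we remove the assumption $V=L$ from the undefinability result at all regular uncountable cardinals, and in $L$ we find exactly the cardinals at which the result holds.

We use the framework of~\cite{GTW}. For an uncountable cardinal $\kappa$, a subset of $H(\kappa)$ is \emph{$\kappa$-computable} if it is $\Delta_1$ over $(H(\kappa);\in)$. ``Definable'' means first-order definable. In the classes $\Sigma^1_1$, $\Pi^1_1$ and $\Delta^1_1$, the second-order quantifiers range over all subsets of the structure. All definitions may use elements of the structure as parameters. If $V=L$ then $H(\kappa)=L_\kappa$.

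\subsection*{Earlier work}

Assume $V=L$. It is shown in~\cite{GTW} that freeness of groups on $\kappa$ is $\Sigma^1_1$-complete when $\kappa$ is a successor cardinal or a $\Pi^1_1$-describable inaccessible.\footnote{Describability is lightface here: some $\Pi^1_1$ sentence with parameters in $L_\kappa$ holds in $L_\kappa$ and in no earlier level. Weakly compact cardinals are $\Pi^1_1$-indescribable.} At these cardinals, then, no $\Delta^1_1$ set computes bases for all $\kappa$-computable free abelian groups. At $\aleph_\w$, on the other hand, $\emptyset'$ does so. Greenberg, Richter, Shelah and Turetsky~\cite{GRST} later gave a direct construction of groups with complicated bases, still in $L$ and at regular cardinals. We borrow their plan of twisting a group along a computable set which is nowhere stationary, and we claim no novelty for the existence of groups without definable bases at regular cardinals of $L$.

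\subsection*{Doing without constructibility}

Our first theorem needs no hypothesis beyond ZFC.

\begin{theorem}\label{thm:zfc}
Let $\kappa$ be regular and uncountable, and let $A\subseteq\kappa$. There is a free abelian group, $\Delta_1$ over $(L_\kappa[A];\in,A)$, which has no basis in the least transitive model of $\ZFm$ having $\kappa$ and $A$ as elements.
\end{theorem}

Question~3 of~\cite{GTW} asks what happens if we drop $V=L$ and keep only the standing assumption of $\kappa$-computability, a computable bijection between $\kappa$ and $H(\kappa)$. As noted there, PFA provides such a bijection for $\kappa=\aleph_2$.

\begin{corollary}\label{cor:zfc}
Let $\kappa$ be regular and uncountable, and suppose that there is a $\kappa$-computable bijection from $\kappa$ to $H(\kappa)$. Then some $\kappa$-computable free abelian group has no basis in the least transitive model of $\ZFm$ having $H(\kappa)$ as an element. In particular it has no basis definable over $H(\kappa)$.
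\end{corollary}

\subsection*{Definable bases at all cardinals}

Under $V=L$, call $\kappa$ \emph{definably singular} if some function definable over $L_\kappa$ maps a smaller ordinal cofinally into $\kappa$, and \emph{definably regular} otherwise. Shelah's singular compactness theorem suggests that bases should be easy to find at definably singular cardinals. This turns out to depend on the cofinality.

\begin{theorem}[$V=L$]\label{thm:main}
The following are equivalent for an uncountable cardinal~$\kappa$.
\begin{enumerate}
\item Some $\kappa$-computable free abelian group has no basis definable over $L_\kappa$.
\item Some free abelian group definable over $L_\kappa$ has no basis definable over $L_\kappa$.
\item Either $\kappa$ is definably regular, or $\cf(\kappa)$ is greater than $\aleph_\w$ and is not weakly compact.
\end{enumerate}
\end{theorem}

So definable bases always exist at $\aleph_{\w_1},\aleph_{\w_2},\dots$, and the first singular cardinal at which they need not exist is $\aleph_{\w_{\w+1}}$. At the definably singular cardinals satisfying~(3) we also find how hard the problem is. Every definable free abelian group has a basis definable from the satisfaction relation of $L_\kappa$ (Theorem~\ref{thm:upper}). For one computable free abelian group, that relation is definable from every basis (Theorem~\ref{thm:coding}).

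\subsection*{$\Delta^1_1$ bases}

Questions~1 and~2 of~\cite{GTW} ask whether a computable free abelian group can lack a $\Delta^1_1$ basis, and whether the result on $\Delta^1_1$ oracles holds at the remaining cardinals, such as the weakly compact ones. The next theorem answers both.

\begin{theorem}[$V=L$]\label{thm:delta}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
\item If $\cf(\kappa)=\w$ and no cofinal map $\w\to\kappa$ is $\Delta^1_1(L_\kappa)$, then some $\kappa$-computable free abelian group has no $\Delta^1_1(L_\kappa)$ basis.
\item If $\kappa$ is a successor or a $\Pi^1_1$-describable inaccessible, then every $\kappa$-computable free abelian group has a $\Delta^1_1(L_\kappa)$ basis, but no $\Delta^1_1(L_\kappa)$ set computes bases for all of them.
\item In all other cases a single $\Delta^1_1(L_\kappa)$ set computes a basis of every $\kappa$-computable free abelian group.
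\end{enumerate}
\end{theorem}

Case~(1) occurs below every inaccessible cardinal. The second half of~(2) is from~\cite{GTW}. Case~(3) includes the weakly compact cardinals.\footnote{We describe~\cite{GRST} from memory. As we recall it, the abstract of that paper states the result on $\Delta^1_1$ oracles for regular uncountable cardinals without further restriction. By~(3), with $\Delta^1_1$ understood as in~\cite{GTW}, the $\Pi^1_1$-indescribable cardinals have to be excluded.}

\subsection*{Identifying free groups}

The complexity of freeness is treated in~\cite{GTW} at regular cardinals and at cardinals of countable cofinality. A short argument supplies the missing case.

\begin{theorem}[$V=L$]\label{thm:index}
For every singular cardinal $\kappa$, the index set of the $\kappa$-computable free abelian groups is $\Pi^0_2$-complete.
\end{theorem}

\subsection*{Questions}

Two problems remain.
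\begin{enumerate}
\item Let $\kappa$ be regular and uncountable, and suppose that no bijection between $\kappa$ and $H(\kappa)$ is definable. Must there still be a free abelian group definable over $H(\kappa)$ with no definable basis?
\item What replaces Theorem~\ref{thm:main} at singular cardinals outside $L$? Theorem~\ref{thm:upper} holds in ZFC, and gives definable bases at further cofinalities when there are large cardinals. The proof of Theorem~\ref{thm:coding} uses non-reflecting stationary sets.
\end{enumerate}

\section{Preliminaries}

We work in ZFC unless $V=L$ is stated. All groups are abelian. A subgroup \emph{detaches} if it is a direct summand. The letter $\chi$ denotes a sufficiently large regular cardinal. We allow the domain of a computable group to be any computable set. The groups we build have size $\kappa$, so enumerating the domain gives a computable copy on $\kappa$.

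\subsection{Freeness}

We use the following facts; see~\cite{EM}. Subgroups of free groups are free. If a continuous chain starts with a free group and has free successive quotients, then its union is free; a basis is obtained by lifting bases of the quotients. A countable torsion-free group is free if its subgroups of finite rank are free (Pontryagin). A group is \emph{$\mu$-free} if its subgroups of size less than $\mu$ are free. A $\mu$-free group of size $\mu$ is free if $\mu$ is weakly compact, and also if $\mu$ is singular (Shelah~\cite{Sh75}).

If $B$ is a basis of $G$ and $G,B\in M\prec H(\chi)$, then $G\cap M$ is spanned by $B\cap M$.

\subsection{Twisted groups}

All of our examples have the following familiar form. We are given a set $P$ of \emph{points}, a set $U$, and finite sets $Q(u,k)\subseteq P$ for $u\in U$ and $k<\w$. In the rational vector space with basis $\{x_p:p\in P\}\cup\{z_u:u\in U\}$, define $z_{u,k}$ by $z_{u,0}=z_u$ and
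\begin{equation}\label{eq:rel}
z_{u,k}=2z_{u,k+1}+\sum_{p\in Q(u,k)}x_p.
\end{equation}
Let $G(Q)$ be the group generated by all the $x_p$ and $z_{u,k}$. For fixed $k$, the elements $x_p$ and $z_{u,k}$ are independent, and their spans increase with $k$. Hence the equations~\eqref{eq:rel} are a presentation of $G(Q)$. Also, a vector lies in $G(Q)$ just in case, for some $k$, it is an integer combination of the $x_p$ and of the $z_{u,k}$ with $z_u$ in its support. Since $\kappa$ is uncountable, the quantifier over $k$ is bounded. So $G(Q)$ is computable whenever $P$, $U$ and $Q$ are, uniformly.

\begin{lemma}\label{lem:pivot}
Suppose that for each $u\in U$ we have a number $k_u$ and, for all $k\ge k_u$, a \emph{pivot} $\pi(u,k)\in Q(u,k)$. Suppose that $\rho$ maps $U$ into a well-ordered set, and that $\rho(u')<\rho(u)$ whenever $k\ge k_u$, $k'\ge k_{u'}$, $(u',k')\ne(u,k)$ and $\pi(u',k')\in Q(u,k)$. Then $G(Q)$ is free, with basis
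\[
\{z_{u,k}:u\in U,\ k\ge k_u\}\cup\{x_p:p\text{ is not a pivot}\}.
\]
\end{lemma}

\begin{proof}
The hypothesis implies that the pivots are distinct. Assign values in some group to the listed elements. The equations~\eqref{eq:rel} with $k\ge k_u$ define values for the $x_{\pi(u,k)}$, by recursion on $\rho(u)$. The other equations then define values for $z_{u,k_u-1},\dots,z_{u,0}$. So the assignment extends uniquely to a homomorphism.
\end{proof}

\begin{lemma}\label{lem:twist}
Let $u\in U$, and let $H$ be a subgroup of $G(Q)$ which contains $x_p$ for all $p\in\bigcup_kQ(u,k)$ but does not contain $z_u$. Then $G(Q)/H$ is not free.
\end{lemma}

\begin{proof}
The coset of $z_u$ is nonzero and divisible by every power of $2$.
\end{proof}

\subsection{Disjoint tails}

A set $S$ of ordinals is \emph{nowhere stationary} if $S\cap\gamma$ is nonstationary in $\gamma$ whenever $\cf(\gamma)>\w$. The next lemma is standard.

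\begin{lemma}\label{lem:tails}
Let $S$ be a nowhere stationary set of limit ordinals. For $\alpha\in S$ let $c_\alpha$ be a cofinal subset of $\alpha$, such that $c_\alpha\cap\alpha'$ is bounded in $\alpha'$ for all $\alpha'\in S\cap\alpha$. Then the sets $c_\alpha$ have pairwise disjoint nonempty tails.
\end{lemma}

\begin{proof}
We show by induction on $\gamma$ that for all $\delta<\gamma$, the sets $c_\alpha$ for $\alpha\in S\cap(\delta,\gamma]$ have disjoint tails above $\delta$. Successor steps are trivial. For a limit $\gamma$, take an increasing continuous cofinal sequence $\seq{\gamma_i}$ with $\gamma_0=\delta$ and $\gamma_i\notin S$ for limit $i$. Apply the induction hypothesis to each interval $(\gamma_i,\gamma_{i+1}]$. If $\gamma\in S$, shorten the resulting tails so that they miss $c_\gamma$.
\end{proof}

In particular, let $S$ be nowhere stationary, let $\eta_\alpha\colon\w\to\alpha$ be increasing and cofinal for each $\alpha\in S$, and put $Q(\alpha,k)=\{\eta_\alpha(k)\}$. Then $G(Q)$ is free, by Lemmas~\ref{lem:tails} and~\ref{lem:pivot}.

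\section{Regular and definably regular cardinals}\label{sec:regular}

In this section we prove Theorem~\ref{thm:zfc}. We need a version of the class $E$ from Jensen's proof of square~\cite{Jensen} which is sensitive to quantifier complexity, and which makes sense relative to any set of ordinals. We argue directly with Skolem hulls, in the spirit of~\cite{FK}.

\subsection{Hulls}

For a set of ordinals $a$ and a limit ordinal $\nu$, let $J^a_\nu$ be the level of Jensen's hierarchy for $L[a]$ whose ordinal height is $\nu$, with a predicate for $a$. We use only its basic properties; see~\cite{SZ}.
\begin{itemize}
\item $J^a_\nu$ is transitive and closed under the functions rudimentary in $a$. Its subsets in $J^a_{\nu+\w}$ are its definable subsets. Satisfaction for $\Sigma_n$ formulas is definable over it.
\item $J^a_\nu$ is the union of the auxiliary levels $S^a_\xi$, $\xi<\nu$. These levels and the canonical well-ordering are uniformly $\Sigma_1$. For $\zeta<\nu$, the sequence of the first $\zeta$ levels, with their well-orderings, is an element of $J^a_\nu$.
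\item The transitive collapse of $X\prec_1J^a_\nu$ is some $J^{\bar a}_{\bar\nu}$, where $\bar a$ is the image of $a\cap X$.
\end{itemize}

Let $N=J^a_\nu$ with $\nu>\w$. For a formula $\vphi$, let $f_\vphi(\vec x)$ be the least $y$ such that $N\models\vphi(y,\vec x)$. Here and below, a function takes the value $\emptyset$ where its description does not apply. For $n\ge1$, a nonempty $X\subseteq N$ is \emph{$n$-closed} if it is closed under $f_\vphi$ for all $\Pi_{n-1}$ formulas $\vphi$. Then $X\prec_nN$. We call a nonempty $X$ \emph{$0$-closed} if it is closed under the functions
\begin{gather*}
\xi\mapsto\xi+1,\qquad x\mapsto\text{the least $\xi$ with }x\in S^a_\xi,\\
(\xi,\vec x)\mapsto\text{the least $y\in S^a_\xi$ with }\vphi(y,\vec x)\qquad(\vphi\in\Sigma_0).
\end{gather*}
Then $X\prec_1J^a_{\nu^*}$ for $\nu^*=\sup(X\cap\nu)$, and so $X\prec_0N$. The restriction of any of these last functions to an element of $N$ is an element of $N$.

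Let $\Hull^N_n(Y)$ be the least $n$-closed set containing $Y$. For $n\ge1$, evaluation of terms gives a map from $\w\times\delta^{<\w}$ onto $\Hull_n^N(\delta\cup\{q\})$ which is definable over $N$, uniformly in $\delta$ and $q$.

For all $n\ge0$, an $n$-closed set $X$ collapses to some $\bar N=J^{\bar a}_{\bar\nu}$, and the inverse $\sigma\colon\bar N\to N$ of the collapse is $\Sigma_n$-elementary and preserves the well-ordering. Consequently:
\begin{equation}\label{eq:commute}
\text{if $\vphi$ is $\Pi_n$ and $f^N_\vphi(\sigma\vec x)\in X$, then $f^N_\vphi(\sigma\vec x)=\sigma(f^{\bar N}_\vphi(\vec x))$.}
\end{equation}

Let $\alpha\in(\w,\nu]$ be a limit ordinal. A \emph{singularising map} for $\alpha$ is a cofinal map from a smaller ordinal into $\alpha$. We say that $\alpha$ is \emph{$n$-regular in $N$} if $\Hull^N_n(\delta\cup F)\cap\alpha$ is bounded in $\alpha$ for all $\delta<\alpha$ and all finite $F\subseteq N$.

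\begin{lemma}\label{lem:regular}
\leavevmode
\begin{enumerate}
\item $\alpha$ is $n$-regular in $N$ for all $n\ge1$ if and only if no singularising map for $\alpha$ is definable over $N$.
\item If $\cf(\alpha)>\w$ and no singularising map for $\alpha$ is an element of $N$, then $\alpha$ is $0$-regular in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The range of a definable singularising map is contained in some $\Hull^N_n(\delta\cup F)$ with $\delta<\alpha$. Suppose that there is no such map. By induction on $k$, taking suprema in one variable at a time, the values below $\alpha$ of a definable function on $\delta^k$ are bounded in $\alpha$. Taking one more supremum, over $k<\w$, gives the same for definable functions on $\w\times\delta^{<\w}$.

(2) Each term, with parameters from $F$, gives a function on some $\delta^k$ which is an element of $N$. The same induction bounds its values below $\alpha$. There are countably many terms.
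\end{proof}

\subsection{A class which does not reflect}

Fix a set of ordinals $A$.

\begin{definition}\label{def:E}
A limit ordinal $\alpha>\w$ belongs to $E^A$ if there are a limit $\nu\ge\alpha$, a number $n\ge1$ and an element $q$ of $N=J^{A\cap\alpha}_\nu$ such that:
\begin{itemize}
\item $\alpha$ is $n$-regular in $N$; and
\item the set of \emph{closure points} $\{\delta<\alpha:\Hull^N_n(\delta\cup\{q\})\cap\alpha=\delta\}$ is cofinal in $\alpha$ and has order-type $\w$.
\end{itemize}
We call $(\nu,n,q)$ a \emph{witness} for $\alpha$.
\end{definition}

The increasing enumeration of the closure points is definable over $N$. We call it the \emph{ladder} given by the witness.

\begin{lemma}\label{lem:dense}
Let $\kappa$ be an uncountable cardinal with $A\subseteq\kappa$, and let $N=J^A_\nu$ with $\nu\ge\kappa$. Suppose that no singularising map for $\kappa$ is definable over $N$. For all $n\ge1$ and $q\in N$ there is an $n$-closed $X\subseteq N$ containing $q$ such that $\alpha=X\cap\kappa$ is an element of $E^A\cap\kappa$. If $J^{A\cap\alpha}_{\bar\nu}$ is the collapse of $X$ and $\bar q$ is the image of $q$, then $(\bar\nu,n,\bar q)$ is a witness.
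\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, the definable map $\delta\mapsto\sup(\Hull^N_n(\delta\cup\{q\})\cap\kappa)+1$ takes $\kappa$ into $\kappa$. Its $\w$-iterations are definable and hence bounded, so $\kappa$ has unboundedly many closure points for $n$ and $q$. The first $\w$ of them, $\alpha_0<\alpha_1<\cdots$, form a definable sequence, so their supremum $\alpha$ is below $\kappa$. Let $X=\bigcup_k\Hull^N_n(\alpha_k\cup\{q\})$. By~\eqref{eq:commute}, the collapse of $X$ commutes with $\Hull_n$. So in the collapse, $\alpha$ is $n$-regular and its closure points are exactly the $\alpha_k$.
\end{proof}

\begin{proposition}\label{prop:nonreflect}
If $\cf(\gamma)>\w$ and $\gamma$ is singular in $L[A\cap\gamma]$, then $E^A\cap\gamma$ is nonstationary in $\gamma$.
\end{proposition}

\begin{proof}
Let $\mu=\cf(\gamma)$. Let $\nu\ge\gamma$ be the least limit ordinal such that a singularising map for $\gamma$ is definable over $N=J^{A\cap\gamma}_\nu$. No such map is an element of $N$. By Lemma~\ref{lem:regular} there is an $n\ge0$ such that $\gamma$ is $n$-regular but not $(n+1)$-regular in $N$. Fix $\delta<\gamma$ and $q\in N$ such that $Y=\Hull^N_{n+1}(\delta\cup\{q\})\cap\gamma$ is unbounded in $\gamma$.

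If $\alpha<\gamma$ and $R\subseteq N$ has size less than $\mu$, then $\Hull^N_n(\alpha\cup R)\cap\gamma$ is a union of fewer than $\mu$ bounded sets, and so is bounded. Iterating $\w$ times, we find arbitrarily large $\alpha<\gamma$ for which this set equals $\alpha$. We can therefore build a continuous chain
\[
X_i=\Hull^N_n(\alpha_i\cup R_i)\qquad(i<\mu),
\]
where $|R_i|<\mu$, $X_i\cap\gamma=\alpha_i$, and $\seq{\alpha_i}$ is increasing and cofinal in $\gamma$. We put $\delta$ and $q$ in $R_0$, and also $\gamma$ if $\gamma<\nu$. At step $i+1$ we pick $y_i\in Y$ above $\alpha_i$, and a term which produces $y_i$ from $\delta\cup\{q\}$. We put the values of all its subterms, including $y_i$, in $R_{i+1}$.

Let $i<\mu$ be a limit of limit ordinals, and let $\alpha=\alpha_i$. These $\alpha$ form a club, so it suffices to show that $\alpha\notin E^A$. Let $\bar N=J^{A\cap\alpha}_{\bar\nu}$ be the collapse of $X_i$, with inverse map $\sigma$. We make three observations.
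\begin{enumerate}
\item[(a)] No singularising map for $\alpha$ is an element of $\bar N$. This is clear if $\bar\nu=\alpha$. Otherwise $\sigma(\alpha)=\gamma$, and $\sigma$ would send such a map to a singularising map for $\gamma$ in $N$.
\item[(b)] If $1\le m\le n$ and $p\in\bar N$, then the closure points for $m$ and $p$ in $\bar N$ have order-type greater than $\w$. Indeed, by~\eqref{eq:commute} they include every $\alpha_{i'}$ with $i'<i$ and $\sigma(p)\in X_{i'}$.
\item[(c)] $\Hull^{\bar N}_{n+1}(\delta\cup\{\sigma^{-1}(q)\})\cap\alpha$ is unbounded in $\alpha$. Indeed, by~\eqref{eq:commute} it contains $y_{i'}$ for all $i'<i$.
\end{enumerate}
Suppose that $(\nu',m,p)$ is a witness for $\alpha$. If $\nu'<\bar\nu$ then its ladder is in $\bar N$, contrary to~(a). If $\nu'=\bar\nu$ then (b) excludes $m\le n$, and (c) excludes $m>n$. If $\nu'>\bar\nu$ then the evaluation map $F$ onto the hull in~(c) is an element of $N'=J^{A\cap\alpha}_{\nu'}$. Its range is contained in $\Hull^{N'}_1(\delta\cup\{F\})$, so $\alpha$ is not $m$-regular in $N'$.
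\end{proof}

\subsection{The group}

Let $T$ be one of three theories: the empty theory, $\KP$, or $\ZFm$. For a limit ordinal $\alpha$, let $\beta(\alpha)$ be the least limit $\beta>\alpha$ such that $J^{A\cap\alpha}_\beta\models T$, and let $N_\alpha=J^{A\cap\alpha}_{\beta(\alpha)}$. By condensation, $\beta(\alpha)<|\alpha|^+$.

\begin{theorem}\label{thm:general}
Let $\kappa$ be an uncountable cardinal and $A\subseteq\kappa$, where either $\kappa$ is regular or $A=\emptyset$. Suppose that $N_\kappa$ contains no singularising map for $\kappa$. Then some free group which is $\Delta_1$ over $(L_\kappa[A];\in,A)$ has no basis in $N_\kappa$.
\end{theorem}

\begin{proof}
Let $S$ be the set of $\alpha\in E^A\cap\kappa$ which have a witness $(\nu,n,q)$ with $\nu<\beta(\alpha)$. For $\alpha\in S$, let $\eta_\alpha\in N_\alpha$ be the ladder given by the least such witness. The structure $(L_\kappa[A];\in,A)=J^A_\kappa$ is admissible, and $\alpha\mapsto N_\alpha$ is $\Sigma_1$ over it and defined at every limit $\alpha<\kappa$. So $S$ and $\alpha\mapsto\eta_\alpha$ are $\Delta_1$. Let $G=G(Q)$, where $P=\kappa$, $U=S$ and $Q(\alpha,k)=\{\eta_\alpha(k)\}$.

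To see that $G$ is free, we check that $S$ is nowhere stationary. Let $\gamma\le\kappa$ have uncountable cofinality. If $\gamma$ is singular in $L[A\cap\gamma]$, use Proposition~\ref{prop:nonreflect}. Otherwise, working in $L[A\cap\gamma]$, we find a club of ordinals $\alpha=X\cap\gamma$ with $\gamma\in X\prec N_\gamma$. The collapse of such an $X$ is a level of $L[A\cap\alpha]$ above $\alpha$ which satisfies $T$, so it includes $N_\alpha$. By elementarity it contains no cofinal $\w$-sequence in $\alpha$. Hence $\alpha\notin S$.

Suppose that $B\in N_\kappa$ is a basis of $G$. It is definable over $N=J^A_\nu$ for some limit $\nu\in[\kappa,\beta(\kappa))$, and no singularising map for $\kappa$ is definable over $N$. Apply Lemma~\ref{lem:dense} to get $X$, $\alpha$ and $\bar\nu$, choosing $q$ and $n$ so that:
\begin{itemize}
\item $G\cap X$ is a subgroup which contains the $B$-support of each of its elements; and
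\item if $\nu>\kappa$, then $\kappa\in X$, and some axiom of $T$ which fails in $N$ fails in $X$.
\end{itemize}
We claim that $J^{A\cap\alpha}_\xi\not\models T$ for all limit $\xi\in(\alpha,\bar\nu]$. For $\xi=\bar\nu$ this was just arranged. For $\xi<\bar\nu$, the inverse collapse $\sigma$ restricts to a fully elementary embedding of $J^{A\cap\alpha}_\xi$ into $J^A_{\sigma(\xi)}$, and $\kappa<\sigma(\xi)<\beta(\kappa)$. So $\bar\nu<\beta(\alpha)$, and $\alpha\in S$.

Now $G\cap X$ is spanned by $B\cap X$, so $G/(G\cap X)$ is free. But $G\cap X$ contains $x_\xi$ for all $\xi<\alpha$, and does not contain $z_\alpha$, since $\alpha\notin X$. This contradicts Lemma~\ref{lem:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc} and Corollary~\ref{cor:zfc}]
For $T=\ZFm$, the structure $N_\kappa$ is the least transitive model of $\ZFm$ containing $\kappa$ and $A$. This gives the theorem.

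For the corollary, let $e\colon\kappa\to H(\kappa)$ be a computable bijection, and let $A\subseteq\kappa$ code $\{(\xi,\zeta):e(\xi)\in e(\zeta)\}$ by G\"odel pairing. For unboundedly many $\alpha<\kappa$ the set $e[\alpha]$ is transitive, and so is the Mostowski collapse of a relation in $L_\kappa[A]$. Hence $L_\kappa[A]=H(\kappa)$, and $H(\kappa)\in N_\kappa$. Since $A$ is computable, so is the group given by the theorem.
\end{proof}

\section{Building bases at singular cardinals}

We now prove a definable form of singular compactness. For a structure $\HH$, let $\Sat(\HH)$ be its satisfaction relation, for formulas with parameters.

\begin{theorem}\label{thm:upper}
Let $\kappa$ be singular and $\mu=\cf(\kappa)$. Let $\HH$ be an expansion of $(H(\kappa);\in)$ by finitely many predicates, over which a bijection $\kappa\to H(\kappa)$ and a cofinal map $\mu\to\kappa$ are definable. Let $G$ be a free group definable over $\HH$.
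\begin{enumerate}
\item $G$ has a basis definable over $(\HH,\Sat(\HH))$.
\item If $\mu<\aleph_\w$, or if every $\mu$-free group of size $\mu$ is free, then $G$ has a basis definable over $\HH$.
\end{enumerate}
\end{theorem}

The idea of closing a subgroup with respect to many bases at once goes back to Hill~\cite{Hill} and Shelah~\cite{Sh75}. Each round of closing and choosing new bases costs quantifiers, so we have to count the rounds.

\subsection{Towers}

Let $1\le h\le\w$. A \emph{tower of height $h$} for $G$ consists of subgroups $G^r_k$ with bases $B^r_k$, for $r<h$ and $k<\mu$, subject to the conditions below. Call a subgroup $V\subseteq G$ \emph{$(r,k)$-closed} if $V\cap G^r_k$ is spanned by a subset of $B^r_k$; in that case $(G^r_k+V)/V$ is free. We require that:
\begin{itemize}
\item $G^r_k$ increases with $r$ and with $k$, and $G=\bigcup_kG^0_k$; and
\item $G^{r'}_{k'}$ is $(r,k)$-closed whenever $r<r'$, for all $k,k'<\mu$.
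\end{itemize}
Fix a tower. For nonempty $I\subseteq\mu$ let $G^r_I=\bigcup_{k\in I}G^r_k$. A subgroup $Z$ is \emph{$I$-good} if for all $k,k'\in I$ and $r<h$, the group $Z$ is $(r,k)$-closed, and so is $Z+G^{r'}_{k'}$ whenever $r<r'<h$.

\begin{lemma}\label{lem:good}
If $Z$ is $I$-good, and $M\prec H(\chi)$ contains $Z$, $I$ and the tower, then $Z+(G\cap M)$ is $(I\cap M)$-good.
\end{lemma}

\begin{proof}
It suffices to show that if $V,k\in M$ and $V$ is $(r,k)$-closed, then so is $V+(G\cap M)$. Suppose that $v+g\in G^r_k$, where $v\in V$ and $g\in G\cap M$. By elementarity there is $v'\in V\cap M$ with $v'+g\in G^r_k$. Then $v+g=(v-v')+(v'+g)$. The $B^r_k$-support of the first summand lies in $V$, and that of the second lies in $M$.
\end{proof}

\begin{lemma}\label{lem:rounds}
Let $Z$ be $I$-good, let $r<h$, and let $\nu$ be an infinite cardinal. Suppose that either $h=\w$, or $\nu=\aleph_s$ with $r+s+1<h$. Then every subgroup of $(G^r_I+Z)/Z$ of size at most $\nu$ is free.
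\end{lemma}

\begin{proof}
We use induction on $\nu$, for all $I$, $Z$ and $r$ at once.

\smallskip\noindent\textit{Case 1: $\nu=\aleph_0$.} The group $(G^r_I+Z)/Z$ is an increasing union of free groups, so it is torsion-free. Let $F$ be a subgroup of finite rank. Choose $k\in I$ so that a maximal independent subset of $F$ has representatives in $G^r_k$, and let $V=Z+G^{r+1}_k$. By goodness, $(G^r_I+V)/V$ is also an increasing union of free groups. The image of $F$ in it is torsion, and so is trivial. Thus $F$ is a subgroup of the free group $V/Z$. Now apply Pontryagin's criterion.

\smallskip\noindent\textit{Case 2: $\nu$ is singular.} Apply the induction hypothesis and singular compactness.

\smallskip\noindent\textit{Case 3: $\nu$ is regular and uncountable.} Cover a given subset of $G^r_I$ of size at most $\nu$ by a continuous chain $\seq{M_\xi}_{\xi<\nu}$ of elementary submodels of $H(\chi)$. We take each $M_\xi$ of size less than $\nu$, containing $Z$, $I$ and the tower, and with $M_\xi\cap\nu\in\nu$. Let $K_\xi=Z+(G^r_I\cap M_\xi)$. By induction $K_0/Z$ is free. It remains to show that each $K_{\xi+1}/K_\xi$ is free. Note that this group has size less than $\nu$.

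Put $I'=I\cap M_\xi$, $Z'=Z+(G\cap M_\xi)$ and $V=Z+G^{r+1}_{I'}$. By elementarity, $K_\xi\subseteq V$ and $(G^r_I+Z)\cap Z'=K_\xi$. Hence $(K_{\xi+1}\cap V)/K_\xi$ embeds in $(G^{r+1}_{I'}+Z')/Z'$. It is free, by Lemma~\ref{lem:good} and the induction hypothesis for $r+1$.

Next, $K_{\xi+1}/(K_{\xi+1}\cap V)$ embeds in $(G^r_I+V)/V$. If $I$ has a cofinal subset of size less than $\nu$, then $I'$ is cofinal in $I$ and this group is trivial. Otherwise the image lies in $(G^r_k+V)/V$ for a single $k\in I$. That group is free, since $V$ is an increasing union of $(r,k)$-closed groups and so is $(r,k)$-closed. Thus $K_{\xi+1}/K_\xi$ is an extension of a free group by a free group, and is free.
\end{proof}

\begin{proposition}\label{prop:quotient}
Suppose that $h=\w$; or that $\mu=\aleph_m$ and $h=m+2<\w$; or that every $\mu$-free group of size $\mu$ is free. Then $G/Z$ is free for every $\mu$-good $Z$.
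\end{proposition}

\begin{proof}
We show by induction on $\nu\ge\mu$ that for all $\mu$-good $Z$, the subgroups of $G/Z$ of size at most $\nu$ are free. For $\nu=\mu$, the first two cases follow from Lemma~\ref{lem:rounds} with $r=0$. In the third case, note that $G/Z$ is the union of a chain of free groups of length $\mu$, and so is $\mu$-free.

For $\nu>\mu$, cover a given subset of $G$ of size $\nu$ by a continuous chain of models $M_\xi\prec H(\chi)$ of size less than $\nu$, each containing $Z$, the tower, and all ordinals up to $\mu$. By Lemma~\ref{lem:good}, each $Z_\xi=Z+(G\cap M_\xi)$ is $\mu$-good. By induction, $Z_0/Z$ and all the $Z_{\xi+1}/Z_\xi$ are free. So $(\bigcup_\xi Z_\xi)/Z$ is free.
\end{proof}

\subsection{Defining a basis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $G$ as the union of a definable continuous chain $\seq{D_k}_{k<\mu}$ of sets containing $0$, each enumerated, uniformly, by an ordinal below $\kappa$.

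Suppose that we close $D_k$ under a uniformly definable family of at most $\mu$ finitary functions. The set of terms is an element of $H(\kappa)$, as is each of its subsets, and evaluation of terms is definable. So the closure is definable, uniformly in $k$, and we can quantify over its subsets by quantifying over sets of terms. In particular, if the closure is a free group then we can define a basis of it, using the least set of terms which gives one. The same applies to a free quotient of the closure by a definable subgroup.

We define a tower by recursion on $r$. The \emph{support functions of level $r$} send $g\in G^r_k$ to the $l$th element of its $B^r_k$-support, for $k<\mu$ and $l<\w$; their default value is $0$. Let $G^r_k$ be the closure of $D_k$ under subtraction and all the support functions of levels below $r$. It is a subgroup of $G$, hence free, and we choose $B^r_k$ as just described. Each finite part of this tower is definable over $\HH$, by a formula obtained effectively from its height. So the whole tower is definable over $(\HH,\Sat(\HH))$. For~(1) take $h=\w$. For~(2) take a finite $h$ to which Proposition~\ref{prop:quotient} applies.

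Let $Y_i$ be the closure of $D_i$ under subtraction, the support functions of levels below $h$, and the following functions, for $r<r'<h$ and $k,k'<\mu$: send $y\in G^r_k+G^{r'}_{k'}$ to the least $u\in G^r_k$ such that $y-u\in G^{r'}_{k'}$.

We claim that $Y_i$ is $\mu$-good. It is clearly $(r,k)$-closed. Suppose that $g=y+v\in G^r_k$, where $y\in Y_i$, $v\in G^{r'}_{k'}$ and $r<r'$. There is $u\in Y_i\cap G^r_k$ with $y-u\in G^{r'}_{k'}$, and then $g-u\in G^r_k\cap G^{r'}_{k'}$. The $B^r_k$-supports of $u$ and $g-u$ lie in $Y_i$ and in $G^{r'}_{k'}$ respectively. This proves the claim.

The chain $\seq{Y_i}_{i<\mu}$ is continuous and has union $G$. By Proposition~\ref{prop:quotient}, each $Y_{i+1}/Y_i$ is free. Define a basis of $Y_0$ and, uniformly in $i$, representatives for a basis of $Y_{i+1}/Y_i$. Together they form a basis of $G$.
\end{proof}

\section{Coding truth into bases}

Throughout this section we assume that $V=L$, that $\kappa$ is definably singular, and that $\mu=\cf(\kappa)$ is greater than $\aleph_\w$ and is not weakly compact. We show that Theorem~\ref{thm:upper}(1) is then the best possible.

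\begin{theorem}\label{thm:coding}
There is a $\kappa$-computable free group $G$ such that $\Sat(L_\kappa)$ is definable over $(L_\kappa;\in,B)$ for every basis $B$ of $G$.
\end{theorem}

Here is the plan. Along a cofinal sequence of length $\mu$, a wrong guess about truth for $r+1$ quantifiers is refuted at a bounded stage by the correct guesses for $r$ quantifiers. We twist the group once for each coherent list of guesses. Each guess receives its own supply of points, enough to serve as pivots for boundedly many stages but not for all stages. So a list which contains a wrong guess can be pivoted using that supply. The correct lists cannot, and they prevent a designated subgroup from detaching.

The cofinal sequence is not computable, so we first place it on a computable tree. We then arrange the supplies of points, and finally build the group.

\subsection{A tree of approximations}

For limit ordinals $\alpha<\gamma$ write $\alpha\prec_m\gamma$ if $L_\alpha\prec_{\Sigma_m}L_\gamma$, and let $C_m(\gamma)=\{\alpha:\alpha\prec_m\gamma\}$. This set is closed in $\gamma$, and $C_m(\alpha)=C_m(\gamma)\cap\alpha$ for all $\alpha\in C_m(\gamma)$. For a formula $\psi$, let $w^\gamma_\psi(x)$ be the least $\xi$ such that $L_\gamma\models\psi(x,y)$ for some $y\in L_\xi$, if there is one.

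\begin{lemma}\label{lem:reflect}
Suppose that $\cf(\gamma)>\w$, that $C_m(\gamma)$ is unbounded in $\gamma$, and that $C_{m+1}(\gamma)$ is bounded. Then for some $\Pi_m$ formula $\psi$ and some $\delta<\gamma$, the set $w^\gamma_\psi[L_\delta]$ is unbounded in $\gamma$. Further, $C_{m+1}(\alpha)$ is bounded in $\alpha$ for club many $\alpha<\gamma$.
\end{lemma}

\begin{proof}
If there were no such $\psi$ and $\delta$, then unboundedly many $\alpha\in C_m(\gamma)$ would satisfy $w^\gamma_\psi[L_\alpha]\subseteq\alpha$ for all $\Pi_m$ formulas $\psi$. These $\alpha$ would be in $C_{m+1}(\gamma)$.

Now let $\alpha\in C_m(\gamma)$ be a limit point of $w^\gamma_\psi[L_\delta]$ above $\delta$. Suppose that $\delta<\alpha'\prec_{m+1}\alpha$. Pick $x\in L_\delta$ with $\alpha'<w^\gamma_\psi(x)<\alpha$. Then $\exists y\,\psi(x,y)$ holds in $L_\alpha$, and so in $L_{\alpha'}$. Since $\alpha'\prec_m\gamma$, this gives $w^\gamma_\psi(x)\le\alpha'$, a contradiction.
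\end{proof}

Since $\kappa$ is definably singular, there is a greatest $m$ such that $C_m(\kappa)$ is unbounded in $\kappa$. Fix $\psi$ and $\delta$ as in the lemma, for $\gamma=\kappa$. Fix a sequence $\seq{x_i}_{i<\mu}$ in $L_\delta$ such that $w^\kappa_\psi(x_i)$ is increasing and cofinal in $\kappa$. This sequence is an element of $L_\kappa$. For limit $\alpha\in(\delta,\kappa)$ let
\[
\ell(\alpha)=\sup\{i+1:L_\alpha\models\exists y\,\psi(x_i,y)\}.
\]
This function is non-decreasing along $\prec_m$. Call such an $\alpha$ a \emph{node} if $\ell(\alpha')<\ell(\alpha)$ whenever $\delta<\alpha'\prec_m\alpha$. The nodes, ordered by $\prec_m$, form a $\kappa$-computable tree.

For limit $\gamma\le\kappa$ let $\Br(\gamma)$ be the set of nodes in $C_m(\gamma)$. It is a downward closed chain in the tree. It is also closed in $\gamma$, by the monotonicity of $\ell$. In particular, if $\alpha$ is a \emph{limit node} (a node of limit height), then $\Br(\alpha)$ is cofinal in $\alpha$. On $C_m(\kappa)$, the values of $\ell$ are below $\mu$ and cofinal in $\mu$, and each value is first taken at a node. So $\Br(\kappa)$ is a definable club in $\kappa$ of order-type $\mu$.

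A \emph{path} is a convex chain in the tree whose least element is not a limit node.

\begin{lemma}\label{lem:paths}
The tree can be partitioned into paths, one of which is $\Br(\kappa)$.
\end{lemma}

\begin{proof}
We show by induction on $\gamma\le\kappa$ that for all $\gamma'<\gamma$, the nodes in $(\gamma',\gamma]$ can be partitioned into chains so that the chain of each limit node contains a tail of its predecessors. Successor steps are trivial, so let $\gamma$ be a limit.

Suppose that $\Br(\gamma)$ is cofinal in $\gamma$. Let $\seq{\gamma_i}$ enumerate $\{\gamma'\}\cup(\Br(\gamma)\setminus\gamma')$. Partition each interval $(\gamma_i,\gamma_{i+1}]$ by induction, and remove $\gamma_{i+1}$ from its chain. Then make the $\gamma_i$ for $i>0$ into a new chain, adding $\gamma$ if it is a node.

Suppose that $\Br(\gamma)$ is bounded, so that $\gamma$ is not a limit node. We claim that some club in $\gamma$ contains no limit node. This is clear if $\cf(\gamma)=\w$. If $C_m(\gamma)$ is unbounded, a tail of it contains no nodes at all. In the remaining case Lemma~\ref{lem:reflect}, applied to some $m'<m$, gives club many $\alpha$ with $C_m(\alpha)$ bounded in $\alpha$. This proves the claim. Use the club to cut $(\gamma',\gamma)$ into intervals $(\gamma_i,\gamma_{i+1}]$, partition these by induction, and make each remaining node a chain by itself.

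For $\gamma=\kappa$ and $\gamma'=\delta$ the first case applies, so $\Br(\kappa)$ is one of the chains. Finally, split each chain into its maximal convex pieces.
\end{proof}

\subsection{Supplies of points}

The following construction is a relative of Shelah's $\lambda$-systems~\cite{Sh85}. We use Jensen's theorem that in $L$, if $\lambda$ is regular, uncountable and not weakly compact, then every stationary subset of $\lambda$ has a stationary subset which reflects at no ordinal below $\lambda$ (\cite[\S6]{Jensen}; see also~\cite{BW}).

Fix $n\ge1$. For $s\le n$ let $\lambda_s=\aleph_{2(n-s)+1}$ and $\nu_s=\lambda_s^+$, and let $\nu_{n+1}=\w$. Thus
\[
\mu>\nu_0>\lambda_0>\nu_1>\lambda_1>\dots>\nu_n>\lambda_n>\nu_{n+1}.
\]
It is here that we need $\mu>\aleph_\w$. Choose the following objects; all the maps $c$ are increasing, continuous and cofinal.
\begin{itemize}
\item A non-reflecting stationary set $W\subseteq\mu$ of ordinals of cofinality $\nu_0$, and for $j\in W$ a map $c_j\colon\nu_0\to j$ whose range misses $W$.
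\item For $s\le n$ and each $a$ in $A_s=\{a<\nu_s:\cf(a)=\nu_{s+1}\}$, a map $c_a\colon\nu_{s+1}\to a$ and a function $f_a\colon\lambda_s\to\lambda_s$. For fixed $s$, any two of the $f_a$ agree only on a bounded set. Such functions exist because $\lambda_s$ is regular.
\item For $s\le n$, a non-reflecting stationary set $W_s\subseteq\lambda_s$ of ordinals of cofinality $\w$, and for $b\in W_s$ a map $c_b\colon\w\to b$.
\end{itemize}
Let $\Lambda_n=W\times A_0\times W_0\times\dots\times A_n\times W_n$. We write its elements as
\[
t=(t_0,\dots,t_{2n+2})=(j,a_0,b_0,\dots,a_n,b_n).
\]
Given $t$, define $e_s\colon\nu_s\to\mu$ by $e_0=c_j$ and $e_{s+1}=e_s\circ c_{a_s}$, and let $i_s(t)=e_s(a_s)$. By continuity $i_s(t)=\sup\range e_{s+1}$. So $j>i_0(t)>\dots>i_n(t)$.

For $l\le2n+2$ and $k<\w$, let $p_l(t,k)$ consist of $l$, $k$, and the sequence obtained from $t$ by replacing the single coordinate $t_l$ as follows:
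\[
j\ \text{ by }\ c_j(a_0),\qquad a_s\ \text{ by }\ f_{a_s}(b_s),\qquad b_s\ \text{ by }\ c_{b_s}(k).
\]
In these three cases we call $a_0$, $b_s$ and $k$, respectively, the \emph{argument} of $p_l(t,k)$.

The first lemma below will provide pivots when $i_r(t)$ is bounded. The second will show that some bound is needed.

\begin{lemma}\label{lem:absorb}
Let $r\le n$ and $d,\varepsilon<\mu$. There is an ordinal-valued function $\rho$ on $\Lambda_n$, and for each $t$ with $i_r(t)\le d$ and all sufficiently large $k$ there is an index $l(t,k)\le2r+2$, such that:
\begin{enumerate}
\item if $l(t,k)=0$ and $t_0>\varepsilon$, then $i_0(t)\ge\varepsilon$;
\item if $l=l(t',k)$, $t\ne t'$ and $p_l(t,k)=p_l(t',k)$, then $\rho(t')<\rho(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign a threshold $\theta(t_0,\dots,t_l)$ to each initial segment of an element of $\Lambda_n$.

For $j\le d$, use Lemma~\ref{lem:tails} to choose $\theta(j)<\nu_0$ so that the sets $\{c_j(a):a\ge\theta(j)\}$ are pairwise disjoint. The lemma applies because the range of $c_j$ is closed in $j$ and misses $W$. Increase $\theta(j)$ so that $c_j(\theta(j))\ge\varepsilon$ if $j>\varepsilon$. For $j>d$ let $\theta(j)=\nu_0$.

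Fix the coordinates preceding $a_s$; they determine $e_s$. Call $a\in A_s$ \emph{low} if
\[
e_s(a)\le d<\sup\range e_s,\qquad\text{or}\qquad s=0,\ j\le d\text{ and }a<\theta(j).
\]
The low ordinals are bounded in $\nu_s$, so we can list them in order-type at most $\lambda_s$. Going along this list, choose $\theta(\dots,a)<\lambda_s$ so that the restrictions of the $f_a$ to $[\theta(\dots,a),\lambda_s)$ have disjoint graphs. For the other $a$ let $\theta(\dots,a)=\lambda_s$.

Fix the coordinates preceding $b_s$. Call $b\in W_s$ \emph{low} if $a_s$ is low and $b<\theta(\dots,a_s)$. The low ordinals are bounded in $\lambda_s$. By Lemma~\ref{lem:tails}, choose $\theta(\dots,b)<\w$ for them so that the sets $\{c_b(k):k\ge\theta(\dots,b)\}$ are disjoint. For the other $b$ let $\theta(\dots,b)=\w$.

Say that $t$ \emph{owns} $p_l(t,k)$ if the argument is at least $\theta(t_0,\dots,t_l)$. Suppose that $i_r(t)\le d$. If $j\le d$, then either $t$ owns every $p_0(t,k)$, or $a_0$ is low. If $j>d$, then $a_s$ is low for the least $s\le r$ such that $i_s(t)\le d$. And if $a_s$ is low, then either $t$ owns every $p_{2s+1}(t,k)$, or $b_s$ is low and $t$ owns $p_{2s+2}(t,k)$ for all large $k$. So for large $k$ we can choose $l=l(t,k)\le2r+2$ such that $t$ owns $p_l(t,k)$. Then~(1) holds.

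Let $\rho(t)$ be the position of the sequence of thresholds of $t$ in the lexicographic ordering. In the situation of~(2), $t$ and $t'$ differ only in coordinate $l$, and the two arguments are equal. By the disjointness arranged above, $t$ and $t'$ cannot both own $p_l(t,k)$. Since $t'$ does, $\theta(t'_0,\dots,t'_l)<\theta(t_0,\dots,t_l)$. The earlier thresholds agree, so $\rho(t')<\rho(t)$.
\end{proof}

\begin{lemma}\label{lem:models}
For all $Z\in H(\chi)$ and $i^*<\mu$, there are $t\in\Lambda_n$ with $i_n(t)>i^*$ and models $M_0,\dots,M_{2n+2}\prec H(\chi)$ containing $Z$, such that for each $l$:
\begin{enumerate}
\item $t\notin M_l$, but $p_l(t,k)\in M_l$ for all $k$;
\item $i_r(t)\in M_l$ whenever $l\le2r\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $M_l$ and $t_l$ by recursion on $l$. Each $M_l$ contains $Z$, $i^*$, the objects chosen above, and $t_0,\dots,t_{l-1}$. By stationarity we can arrange that
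\[
M_0\cap\mu=j\in W,\qquad M_{2s+1}\cap\nu_s=a_s\in A_s,\qquad M_{2s+2}\cap\lambda_s=b_s\in W_s.
\]
Thus $t_l\notin M_l$ and $t_l\subseteq M_l$. All the cardinals $\nu_s$ and $\lambda_s$ are elements of $M_l$, so the later coordinates of $t$ are smaller than $t_l$. So is the ordinal which replaces $t_l$ in $p_l(t,k)$. This gives~(1).

For~(2), the case $l=0$ holds because $i_r(t)<j$. Otherwise $l$ is $2s+1$ or $2s+2$ with $s<r$. Then $e_s\in M_l$, and $i_r(t)=e_s(a)$ for $a=c_{a_s}\circ\dots\circ c_{a_{r-1}}(a_r)$. We have $a\in M_{2s+1}$ because $a<a_s$, and $a\in M_{2s+2}$ because $a_s,\dots,a_r\in M_{2s+2}$.

Finally, $\sup\range e_0=j>i^*$. If $\sup\range e_s>i^*$, then $e_s(a)>i^*$ for some $a\in M_{2s+1}\cap\nu_s$, and so $i_s(t)>i^*$. By induction, $i_n(t)>i^*$.
\end{proof}

We make these choices for every $n\ge1$. Since $\mu<\kappa$, together they form a single element of $L_\kappa$, which we use as a parameter.

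\subsection{The construction}

For a $\Sigma_0$ formula $\vphi$ in one variable, let $\vphi_0=\vphi$, and let $\vphi_{r+1}(x)$ be $\lnot\exists y\,\vphi_r(\seq{x,y})$. A \emph{query} is a triple $q=(\vphi,n,x^*)$ with $n\ge1$ and $x^*\in L_\kappa$. It is \emph{true} if $L_\kappa\models\vphi_n(x^*)$. Every sentence with parameters can be effectively converted to an equivalent query.

Let $U$ consist of the tuples $u=(q,t,\alpha,v_0,\dots,v_n)$ which satisfy the following conditions.
\begin{enumerate}
\item[(i)] $q=(\vphi,n,x^*)$ is a query, $t\in\Lambda_n$, and $\alpha$ is a node of height $t_0$. We write $\alpha_i$ for the predecessor of $\alpha$ of height $i$, and $i_r$ for $i_r(t)$.
\item[(ii)] Each $v_r$ is a function from $L_{\alpha_{i_r}}$ to $\mu+1$.
\item[(iii)] $v_0(x)=\mu$ if $\vphi(x)$ holds, and $v_0(x)=0$ otherwise.
\item[(iv)] For $1\le r\le n$, $x\in L_{\alpha_{i_r}}$ and $i\le i_{r-1}$,
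\[
v_r(x)\le i\iff(\exists y\in L_{\alpha_i})\ v_{r-1}(\seq{x,y})=\mu.
\]
\item[(v)] $x^*\in L_{\alpha_{i_n}}$ and $v_n(x^*)=\mu$.
\end{enumerate}
The value $v_r(x)=\mu$ is a guess that $\vphi_r(x)$ holds. A smaller value is a guess at the stage at which a counterexample appears.

The set $Q(u,k)$ consists of the following points.
\begin{itemize}
\item For $1\le r\le n$ and $l\le2r$, the point $(q,r,\alpha^*,p_l(t,k),v_r,\dots,v_n)$, where $\alpha^*=\alpha_{i_0}$ if $l=0$, and $\alpha^*=\alpha$ otherwise.
\item The \emph{spare point} $(q,n+1,\alpha,t,k)$.
\end{itemize}
The second entry of a point is its \emph{tier}, and the third is its \emph{location}. Let $P=L_\kappa$ and $G=G(Q)$. This is a $\kappa$-computable group. For a query $q$, let $F_q$ be the span of the $x_p$, where $p$ ranges over the tuples $(q,n+1,\alpha,t,k)$ with $t\in\Lambda_n$, $k<\w$, and $\alpha$ the node of height $t_0$ on $\Br(\kappa)$.

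Fix a partition as in Lemma~\ref{lem:paths}. Call a path \emph{long} if its downward closure has order-type at least $\mu$, and \emph{short} otherwise. Given a long path, let $\seq{\alpha_i}_{i<\mu}$ list the first $\mu$ nodes of its downward closure, and let $\beta=\sup_i\alpha_i$. We define the \emph{correct guesses} $v^r_i\colon L_{\alpha_i}\to\mu+1$ for this path and a given query. The function $v^0_i$ is given by~(iii). For $r\ge1$, let $v^r_i(x)$ be the least $i'<\mu$ such that $L_\beta\models\vphi_{r-1}(\seq{x,y})$ for some $y\in L_{\alpha_{i'}}$, or $\mu$ if there is none. Thus for all $r$,
\[
v^r_i(x)=\mu\iff L_\beta\models\vphi_r(x).
\]
If the node of $u$ is on this path and $v_{r-1}$ is correct, then (iv) for $r$ says:
\begin{equation}\label{eq:agree}
v_r(x)\le i\iff v^r_{i_r}(x)\le i,\qquad\text{for all }x\in L_{\alpha_{i_r}}\text{ and }i\le i_{r-1}.
\end{equation}

\begin{proposition}\label{prop:free}
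The group $G$ is free, and $F_q$ detaches in $G$ if $q$ is false.
\end{proposition}

\begin{proof}
We choose pivots for Lemma~\ref{lem:pivot}. Let $u\in U$, and let $\Pi$ be the path which contains its node. If $\Pi$ is short, let $r(u)=1$. If $\Pi$ is long, let $r(u)$ be the least $r$ such that $v_r$ is incorrect, or $n+1$ if all the guesses are correct. Note that $r(u)\ge1$. The pivots of $u$ will have tier $r(u)$ and location in $\Pi$.

If $r(u)=n+1$, the pivots of $u$ are its spare points.

Divide the other elements of $U$ into \emph{blocks}, according to the values of $\Pi$, $q$, $r=r(u)$, and $v_r,\dots,v_n$. Within a block, $u$ is determined by $t$: its node is determined by its height, and $v_0,\dots,v_{r-1}$ are determined by~(iii) or by being correct.

For each block there is a $d<\mu$ such that $i_{r-1}(t)\le d$ throughout the block. If $\Pi$ is short, take the order-type of its downward closure. If $\Pi$ is long, the domain of $v_r$ determines $i_r$. Pick $x$ with $v_r(x)\ne v^r_{i_r}(x)$, and let $d$ be the smaller of these two values. Then~\eqref{eq:agree} gives $i_{r-1}(t)<d$.

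Apply Lemma~\ref{lem:absorb} to $r-1$, $d$, and the height $\varepsilon$ of $\min\Pi$. For $u$ in the block and large $k$, let $\pi(u,k)$ be the point of $Q(u,k)$ of tier $r$ and index $l(t,k)\le2r$. Since $\min\Pi$ is not a limit node, $t_0>\varepsilon$. So by Lemma~\ref{lem:absorb}(1) and the convexity of $\Pi$, the pivot is located in $\Pi$.

Rank $u$ by the triple $(\min\Pi,\ n+1-r(u),\ \rho(t))$, ordered lexicographically. Here $\rho$ is the function obtained for the block of $u$, or $0$ if $r(u)=n+1$. Suppose that $\pi(u',k')\in Q(u,k)$ and $(u',k')\ne(u,k)$. Then $k=k'$, $u\ne u'$, and the two queries agree. We check that $u'$ has the smaller rank.

The location of $\pi(u',k)$ is in the path $\Pi'$ of $u'$, and lies at or below the node of $u$ in the tree. If $\Pi'\ne\Pi$ then by convexity $\min\Pi'<\min\Pi$. So suppose that $\Pi'=\Pi$, and let $r'=r(u')$. If $r'=n+1$, then $u$ and $u'$ have the same $t$ and the same node. As $u\ne u'$, some guess of $u$ is incorrect, so $r(u)<r'$. If $r'\le n$, then $u$ and $u'$ share $v_{r'},\dots,v_n$, and so $r(u)\le r'$. If $r(u)<r'$ we are done. If $r(u)=r'$ then $u$ and $u'$ are in the same block, so $t\ne t'$, and Lemma~\ref{lem:absorb}(2) gives $\rho(t')<\rho(t)$.

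So $G$ has a basis which contains $x_p$ for every non-pivot $p$. For the path $\Br(\kappa)$ we have $\beta=\kappa$. If $q$ is false, then by~(v) no $u$ with query $q$ and node on this path has $r(u)=n+1$. Hence $F_q$ is spanned by a subset of that basis.
\end{proof}

\begin{proposition}\label{prop:true}
If $q$ is true then $F_q$ does not detach in $G$.
\end{proposition}

\begin{proof}
Otherwise $G$ has a basis $B$, a subset of which spans $F_q$. Let $\seq{\alpha_i}_{i<\mu}$ enumerate $\Br(\kappa)$, and let $v^r_i$ be the correct guesses for this path and $q$. Apply Lemma~\ref{lem:models} with $Z=(G,B,q,\seq{\alpha_i},\seq{v^r_i})$, and with $i^*$ such that $x^*\in L_{\alpha_{i^*}}$. Since $q$ is true,
\[
u=(q,t,\alpha_{t_0},v^0_{i_0},\dots,v^n_{i_n})\in U.
\]
Every point of $Q(u,k)$ of tier $r\le n$ and index $l\le2r$ belongs to $M_l$. Indeed, $M_l$ contains $p_l(t,k)$ and $i_r,\dots,i_n$, and hence the guesses listed in the point. It also contains the location, since $i_0\in M_0$, and $t_0\in M_l$ for $l>0$.

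Let $H=F_q+\sum_l(G\cap M_l)$. Then $H$ contains $x_p$ for all $p\in\bigcup_kQ(u,k)$. Since $u$ is in no $M_l$, the $z_u$-coordinate vanishes on $H$, so $z_u\notin H$. By Lemma~\ref{lem:twist}, $G/H$ is not free. But $H$ is spanned by a subset of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Let $B$ be a basis of $G$. Let $K_q$ be the span of the $B$-supports of the generators of $F_q$. Since $K_q$ detaches in $G$, Propositions~\ref{prop:free} and~\ref{prop:true} show that $q$ is true if and only if $K_q/F_q$ is free. Now $\Br(\kappa)$ is definable, so $K_q$ is the image of $\mu$ under a map definable over $(L_\kappa;\in,B)$, uniformly in $q$. All subsets of $\mu$ are in $L_\kappa$. So the existence of a basis of $K_q/F_q$ is a first-order property of $q$ in this structure.
\end{proof}

We now drop the standing assumptions on $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
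Clearly (1) implies~(2). Suppose that (3) fails. Composing a definable singularising map with a suitable element of $L_\kappa$ gives a definable cofinal map $\cf(\kappa)\to\kappa$. Since $\cf(\kappa)$ is below $\aleph_\w$ or weakly compact, Theorem~\ref{thm:upper}(2) shows that (2) fails.

Suppose that (3) holds. If $\kappa$ is definably regular, apply Theorem~\ref{thm:general} with $A=\emptyset$ and $T$ empty. The subsets of $L_\kappa$ in $N_\kappa$ are then exactly the definable ones. If $\kappa$ is definably singular, apply Theorem~\ref{thm:coding} and the undefinability of truth.
\end{proof}

\section{Index sets and \texorpdfstring{$\Delta^1_1$}{Delta-1-1} bases}

In this section we assume $V=L$.

\subsection{Identifying free groups at singular cardinals}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
Let $G$ be a computable group on $\kappa$, and let $K$ be a subgroup of size less than $\kappa$. Take $M\prec L_\kappa$ of size less than $\kappa$ which includes $K$ and the transitive closure of the singleton of the parameter defining $G$. As $\Sigma_1$ statements persist upwards, the collapse of $M$ embeds $K$ into $G$. The image is bounded, and so is an element of $L_\kappa$. By singular compactness, $G$ is therefore free if and only if each of its subgroups in $L_\kappa$ has a basis. This gives a $\Pi^0_2$ definition of the index set.

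For hardness we adapt the proof of~\cite[Proposition~3.6]{GTW}. Let $E=E^\emptyset$. Each $\alpha\in E$ has a cofinal $\w$-sequence in $L_{|\alpha|^+}$, so its witnesses have $\nu<|\alpha|^+$. Let $\eta_\alpha$ be the ladder given by the $<_L$-least witness. By Lemma~\ref{lem:dense}, with a club as the parameter, $E$ is stationary in each regular uncountable cardinal.

Consider a statement $\forall x\exists y\,\psi(e,x,y)$, where $\psi$ is $\Sigma_0$ and $e$ includes all the parameters. For $x\in L_\kappa$, let $S_x$ be the set of $\alpha\in E\cap\kappa$ such that $e,x\in L_\alpha$ and $L_\alpha\models\lnot\exists y\,\psi(e,x,y)$. Let $U$ consist of the triples $u=(x,\alpha,w)$ such that $\alpha\in S_x$ and $w$ is the least witness for $\alpha$. Let $P=L_\kappa\times\kappa$ and $Q(u,k)=\{(x,\eta_\alpha(k))\}$. The group $G(Q)$ is computable, uniformly in $e$.

Given $x$, let $\xi$ be the least infinite ordinal with $e,x\in L_\xi$. If a suitable $y$ exists, then one exists in some $L_\zeta$ with $|\zeta|=|\xi|$. Then $S_x\subseteq[\xi,\zeta)$, and all limit ordinals in $(\xi,\zeta]$ are singular, so $S_x$ is nowhere stationary by Proposition~\ref{prop:nonreflect}. Hence if the statement is true then $G(Q)$ is a direct sum of free groups.

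If the statement fails at $x$, then $S_x$ is stationary in $\lambda=|\xi|^+<\kappa$. Suppose that $B$ is a basis of $G(Q)$. Take $M\prec H(\chi)$ containing $G(Q)$, $B$ and $x$, with $M\cap\lambda\in S_x\cap\lambda$. Then $G(Q)\cap M$ contradicts Lemma~\ref{lem:twist}.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Suppose first that $\cf(\kappa)>\w$. Every $\w$-sequence in $\kappa$ is then an element of $L_\kappa$, so well-foundedness of a relation on $\kappa$ is a first-order property. Second-order quantifiers can therefore range over codes for the levels $L_\beta$ with $\kappa<\beta<\kappa^+$. Let $G_e$ be the computable group with index $e$, and if it is free let $B_e$ be its $<_L$-least basis. Then $x\in B_e$ if and only if some level containing a basis of $G_e$ has $x$ in its least basis, and if and only if every such level does. So $B_e$ is $\Delta^1_1$, uniformly for $e$ in the index set $I$ of the free groups.

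If $\kappa$ is singular, or is a $\Pi^1_1$-indescribable inaccessible, then $I$ is $\Pi^0_2$, by Theorem~\ref{thm:index} and~\cite[Proposition~3.6]{GTW} respectively. So $\{(e,x):e\in I,\ x\in B_e\}$ is a $\Delta^1_1$ set as required in~(3). For the cardinals in~(2), $I$ is $\Sigma^1_1$-complete \cite[Theorems~3.1 and~3.2]{GTW}. If a $\Delta^1_1$ set computed bases for all computable free groups, then $I$ would be definable from that set, and so would be $\Delta^1_1$. This proves~(2).

Now suppose that $\cf(\kappa)=\w$. If some cofinal $c\colon\w\to\kappa$ is $\Delta^1_1$, then so is $\Sat(L_\kappa;\in,c)$. By Theorem~\ref{thm:upper}(2), it computes a basis of every computable free group. (Compare~\cite[Corollary~5.3]{GTW}.) This completes~(3).

Finally, suppose that there is no such $c$. Then no singularising map for $\kappa$ is $\Delta^1_1$, since we could compose it with an $\w$-sequence in $L_\kappa$. The enumeration of the cardinals below $\kappa$ is definable, so $\kappa=\aleph_\kappa$, and hence $L_\kappa=V_\kappa$. Chang and Moschovakis~\cite{CM} showed that when $\cf(\kappa)=\w$, the $\Pi^1_1$ relations on $(V_\kappa;\in)$ are exactly the inductive ones. By Barwise, Gandy and Moschovakis~\cite{BGM}, a relation on $V_\kappa$ is both inductive and coinductive just in case it belongs to the least admissible set having $V_\kappa$ as an element. That set is $N_\kappa$, for $A=\emptyset$ and $T=\KP$. So $N_\kappa$ contains no singularising map for $\kappa$, and Theorem~\ref{thm:general} gives a computable free group with no basis in $N_\kappa$, that is, with no $\Delta^1_1$ basis.
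\end{proof}

To see that case~(1) occurs below an inaccessible cardinal $\lambda$, take $M\prec L_{\lambda^+}$ such that $\kappa=M\cap\lambda$ is a cardinal of cofinality $\w$. Then $L_\kappa=V_\kappa$, and the collapse of $M$ is an admissible set which contains $L_\kappa$ and in which $\kappa$ is regular. By the two theorems just quoted, it contains every $\Delta^1_1(L_\kappa)$ set.

\end{document}
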